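# A short proof of the existence of smooth axisymmetric transonic flows with an external force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng and Zhou proved that an accelerating one-dimensional transonic flow in a circular cylinder, driven by an external force, is structurally stable in $H^4$ under axisymmetric irrotational perturbations. We give a short, self-contained proof. The nonlinear potential operator, paired with the axial derivative of the unknown, is coercive in a suitable $H^3$ inner product on the whole cylinder. Existence then follows from Brouwer's theorem, without solving any linear equation of mixed type.

## 1. Introduction

### 1.1 The problem

Let $I=(L_0,L_1)$ with $L_0<0<L_1$, let $B\subset\mathbb R^2$ be the unit disc, and let $\Omega=I\times B$. Points are written $(x,y)$, and $r=|y|$. The entrance is $\Gamma=\{L_0\}\times B$. The wall is $W=\bar I\times\partial B$, with outer normal $\nu$.

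Fix $\gamma>1$ and a force $f\in C^\infty(\bar I)$ with $xf(x)>0$ for $x\ne0$ and $f'(0)>0$. Put $\Phi(x)=\int_{L_0}^x f$. The *background flow* has velocity $\bar u(x)>0$ and density $\bar\rho(x)>0$ satisfying

$$
\bar\rho\bar u=J,\qquad \frac{\bar u^2}{2}+\frac{\bar c^2}{\gamma-1}=B_0+\Phi,\qquad \bar c^2=\gamma\bar\rho^{\gamma-1},
\tag{1}
$$

with constants $J,B_0$. It is subsonic ($\bar u<\bar c$) for $x<0$, sonic at $x=0$, and supersonic for $x>0$. Its potential is $\bar\phi(x)=\int_{L_0}^x\bar u$.

An irrotational flow with velocity $\nabla\phi$ and the same Bernoulli constant is governed by

$$
c^2\Delta\phi-\nabla^2\phi(\nabla\phi,\nabla\phi)+f\phi_x=0,\qquad c^2=(\gamma-1)\big(B_0+\Phi-\tfrac12|\nabla\phi|^2\big).
\tag{2}
$$

For a function $F(x,r)$, put $\tau=r^{-1}\partial_r$ and

$$
\|F\|_{H^s_r}^2=\sum_{|\alpha|+2i\le s}\int_I\int_0^1|\partial_{x,r}^\alpha\tau^iF|^2\,r\,dr\,dx\qquad(s\le4).
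$$

The definition for functions of $r$ alone is the same. These are the weighted norms of [10], whose main theorem is the following.

**Theorem A (Weng–Zhou).** *Suppose that $h_1/r$ and $h_1'$ belong to $H^2_r(0,1)$, that $h_1(0)=h_1''(0)=0$, and that $h_1=0$ near $r=1$. There are $C_0,\epsilon_0>0$, depending on the background and on $h_1$, with the following property. For $0<\epsilon<\epsilon_0$, equation (2) has exactly one axisymmetric solution $\phi\in H^4_r$ with*

$$
\phi_r(L_0,r)=\epsilon h_1(r),\quad \phi(L_0,0)=0,\quad \phi_r(x,0)=\phi_r(x,1)=0,\quad \|\phi-\bar\phi\|_{H^4_r}\le C_0\epsilon .
$$

*Its sonic points form a front $x=\xi(r)$ with $\|\xi\|_{C^1[0,1]}\le C_0\epsilon$.*

We prove a slightly stronger statement, from which Theorem A is deduced in Section 5.

**Theorem 1.** *There are $\delta,\eta,C>0$, depending only on the background, with the following property. Let $g\in H^4(B)$ be radial, with $\partial_\nu g=\partial_\nu\Delta g=0$ on $\partial B$ and $\sigma:=\|g\|_{H^4(B)}\le\eta$.*

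**(a)** *Equation (2) has an axisymmetric solution $\phi\in H^4(\Omega)\subset C^2(\bar\Omega)$ with*

$$
\phi=g\ \text{ on }\Gamma,\qquad \partial_\nu\phi=0\ \text{ on }W,
\tag{3}
$$

*and $\|\phi-\bar\phi\|_{H^4(\Omega)}\le C\sigma$.*

**(b)** *It is the only solution of (2)–(3), axisymmetric or not, in the ball $\|\phi-\bar\phi\|_{C^2(\bar\Omega)}\le\delta$.*

**(c)** *There is a radial function $\xi$ with $\|\xi\|_{C^1(\bar B)}\le C\sigma$ such that the flow is subsonic for $x<\xi(y)$, sonic for $x=\xi(y)$, and supersonic for $x>\xi(y)$.*

### 1.2 Previous proofs

The proof in [10] follows Kuz'min [6] and Weng–Xin [8]. It first builds an $H^4$ theory for a linear Keldysh equation with Sobolev coefficients. This uses a third-order singular perturbation, Galerkin approximation, and separate elliptic estimates near the wall and the axis. It also uses an auxiliary problem in a longer cylinder that becomes elliptic again, and a chain of cut-off estimates. A contraction argument then solves the nonlinear problem.

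Weng and Xin [9] later treated cylinders of arbitrary cross-section, without symmetry and with a perturbed force. Their proof also rests on a linear $H^4$ theory. It uses the longer cylinder, cut-offs, and a separate analysis of the edge where the entrance meets the wall. Bae, Duan and Xie [1] developed an $H^m$ theory for linear Keldysh equations in two dimensions, again by singular perturbation and extension.

### 1.3 What is new

The contribution is the proof. It uses no singular perturbation, extension of the domain, cut-off function, edge regularity theory or iteration. It has two steps.

1. **One global inequality (Proposition 4).** We apply the basic energy inequality to derivatives of the perturbation $\psi=\phi-\bar\phi$ on all of $\Omega$. With $j$ axial derivatives, the unfavourable entrance term is the $H^{4-j}(B)$ norm of $\partial_x^j\psi$. This is exactly the favourable entrance term obtained with $j-1$ axial derivatives. A geometrically weighted sum therefore leaves only the prescribed datum.

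2. **Brouwer's theorem.** The weighted sum is an inner product of the nonlinear operator with $\psi_x$. So the same inequality solves the nonlinear Galerkin equations and bounds their solutions in $H^4$.

To my knowledge, neither step has been used for this problem. As by-products, the datum need not be constant near the wall, and uniqueness holds in a fixed $C^2$ ball. The argument uses axisymmetry at the wall, and it does not reprove the nonsymmetric theorem of [9].

Several ingredients are borrowed. The basic inequality (Lemma 2) is Friedrichs' multiplier method [3] with Kuz'min's sign conditions [6]. Versions of it appear in [1, 9, 10]; the exponential weight is used in [1], and the favourable entrance term is recorded in [9]. Solving a locally coercive equation directly in a high Sobolev norm is an idea of Kato [4] and Kato–Lai [5].

### 1.4 Notation and standard tools

We write $\|\cdot\|$, $\|\cdot\|_s$ and $|\cdot|_\Gamma$ for the norms of $L^2(\Omega)$, $H^s(\Omega)$ and $L^2(\Gamma)$. Positive constants $\kappa$ and $C$ depend only on the background and may change from line to line. Apart from elementary functional analysis, Theorem 1 uses three textbook facts.

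**(S1) Sobolev embedding.** We have $H^1(\Omega)\subset L^4(\Omega)$, and $H^2(\Omega)\subset C(\bar\Omega)$ compactly. Hence $H^4(\Omega)\subset C^2(\bar\Omega)$ compactly, and $H^3(\Omega)$ is an algebra.

**(S2) The Neumann Laplacian on the disc** [7, Ch. 5]. For $z\in C^\infty(\bar B)$ with $\partial_\nu z=0$ and $s=0,1,2$,
$$
\|z\|_{H^{s+2}(B)}\le C\big(\|\Delta z\|_{H^s(B)}+\|z\|_{L^2(B)}\big).
$$
The radial subspace of $L^2(B)$ has an orthonormal basis of radial functions $\omega_n\in C^\infty(\bar B)$, $n\ge0$, with $-\Delta\omega_n=\mu_n\omega_n$, $\mu_n\ge0$ and $\partial_\nu\omega_n=0$.

**(S3) Brouwer's theorem** [2, §9.1]. Let $\mathcal P$ be a continuous vector field on a closed ball centred at $0$ in a finite-dimensional Euclidean space. If $(\mathcal P\chi,\chi)\ge0$ on the boundary sphere, then $\mathcal P$ has a zero in the ball.

## 2. The basic inequality and uniqueness

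### 2.1 The background

We first check that $\bar u$ is smooth and $\bar u'>0$ on $\bar I$. Let $c_*=\bar u(0)$. Then $\bar c^2=c_*^{\gamma+1}\bar u^{1-\gamma}$, and (1) reads

$$
G(\bar u)-G(c_*)=\int_0^xf,\qquad G(t)=\frac{t^2}2+\frac{c_*^{\gamma+1}t^{1-\gamma}}{\gamma-1}.
$$

The functions $G(t)-G(c_*)$ and $\int_0^xf$ each have a single critical point, a nondegenerate minimum with value zero. Their signed square roots

$$
S_1(t)=\operatorname{sgn}(t-c_*)\sqrt{G(t)-G(c_*)},\qquad S_2(x)=\operatorname{sgn}(x)\Big(\int_0^xf\Big)^{1/2}
$$

are therefore smooth with positive derivative. So is $\bar u=S_1^{-1}\circ S_2$. Differentiating (1) also gives $f=(\bar u^2-\bar c^2)\bar u'/\bar u$.

### 2.2 The equation for the perturbation

Put $\phi=\bar\phi+\psi$ and divide (2) by $c^2$. The equation becomes

$$
N(\psi):=A(x,\nabla\psi):\nabla^2\psi+b(x,\nabla\psi)=0 .
$$

Here $A:\nabla^2\psi=\sum A_{il}\partial_i\partial_l\psi$. With $e_1=(1,0,0)$, $q=\bar ue_1+p$ and $c^2=(\gamma-1)(B_0+\Phi-\frac12|q|^2)$, the coefficients are

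$$
A(x,p)=\mathrm{Id}-\frac{q\otimes q}{c^2},\qquad b(x,p)=\frac{(c^2-q_1^2)\bar u'+fq_1}{c^2}.
$$

They are smooth for small $|p|$, and we only consider $\nabla\psi$ in this range. Let $M=\bar u/\bar c$. At $p=0$,

$$
A=\bar A:=\operatorname{diag}(a,1,1),\qquad b=0,\qquad \nabla_pb=ke_1,
$$

where

$$
a=1-M^2,\qquad k=\frac{f-(\gamma+1)\bar u\bar u'}{\bar c^2}=-(1+\gamma M^2)\frac{\bar u'}{\bar u}.
$$

Since $M^2=(\bar u/c_*)^{\gamma+1}$, we have $a'=-(\gamma+1)M^2\bar u'/\bar u$. Set

$$
\lambda=\min_{\bar I}\frac{\bar u'}{\bar u}>0,\qquad w(x)=e^{-\lambda x}.
$$

Then

$$
a(L_0)>0>a(L_1),\quad a<1,\quad a'<0,\quad \frac{a'}2-k=\Big(1+\frac{\gamma-1}2M^2\Big)\frac{\bar u'}{\bar u}\ge\lambda .
\tag{4}
$$

### 2.3 The energy inequality

Given $\psi$, define for $j=0,1,2,3$

$$
\mathcal L_jv=A(x,\nabla\psi):\nabla^2v+(k+ja')v_x .
$$

**Lemma 2.** *There is $\delta_1>0$ with the following property. Let $\psi,v\in C^2(\bar\Omega)$ with $\|\psi\|_{C^2}\le\delta_1$, and suppose that $\partial_\nu\psi=0$ and $v_x\,\partial_\nu v=0$ on $W$. Then*

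$$
-\int_\Omega wv_x\,\mathcal L_jv\ \ge\ \kappa\big(\|\nabla v\|^2+|v_x|_\Gamma^2\big)-C|\nabla_yv|_\Gamma^2 .
$$

*Proof.* Write $A=A(x,\nabla\psi)$. This matrix is symmetric, and $\|A-\bar A\|_{C^1}\le C\delta_1$. The product rule gives $-wv_x\mathcal L_jv=\operatorname{div}Z+\mathcal Q$, where

$$
\begin{aligned}
Z&=\tfrac12w\,(A\nabla v\cdot\nabla v)\,e_1-wv_xA\nabla v,\\
\mathcal Q&=v_x\sum_{i,l}\partial_i(wA_{il})\,\partial_lv-\tfrac12(wA)_x\nabla v\cdot\nabla v-w(k+ja')v_x^2 .
\end{aligned}
$$

If $A$ is replaced by $\bar A$, then $\mathcal Q$ becomes

$$
w\Big[\Big(\frac{a'}2-k-ja'-\frac\lambda2a\Big)v_x^2+\frac\lambda2|\nabla_yv|^2\Big],
$$

which is at least $\frac\lambda2w|\nabla v|^2$ by (4). Hence $\mathcal Q\ge\kappa|\nabla v|^2$ for small $\delta_1$.

On the wall, $q\cdot\nu=0$, so $A\nu=\nu$ and $Z\cdot\nu=-wv_x\partial_\nu v=0$. On the two ends,

$$
Z\cdot e_1=\tfrac12w\big(A_\perp\nabla_yv\cdot\nabla_yv-A_{11}v_x^2\big),
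$$

where $A_\perp$ is the lower right $2\times2$ block of $A$, which is close to the identity. At the exit $A_{11}<0$, so the outward flux is nonnegative. At the entrance $A_{11}\ge\kappa$, so the outward flux $-Z\cdot e_1$ is at least $\kappa v_x^2-C|\nabla_yv|^2$. The divergence theorem finishes the proof. ∎

### 2.4 Uniqueness

Let $\bar\phi+\psi$ and $\bar\phi+\tilde\psi$ solve (2)–(3), with $\|\psi\|_{C^2},\|\tilde\psi\|_{C^2}\le\delta\le\delta_1$. The difference $v=\psi-\tilde\psi$ satisfies $v=0$ on $\Gamma$, $\partial_\nu v=0$ on $W$, and

$$
-\mathcal L_0v=\big[A(x,\nabla\psi)-A(x,\nabla\tilde\psi)\big]:\nabla^2\tilde\psi+\big[b(x,\nabla\psi)-b(x,\nabla\tilde\psi)-kv_x\big].
$$

By the mean value theorem, $|\mathcal L_0v|\le C\delta|\nabla v|$. Lemma 2 gives $\kappa\|\nabla v\|^2\le C\delta\|\nabla v\|^2$. Fix $\delta$ with $C\delta<\kappa$. Then $v=0$.

## 3. Coercivity in $H^4$

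Let $X$ be the space of finite sums $\sum z_n(x)\omega_n(y)$ with $z_n\in C^\infty(\bar I)$. It is invariant under $\partial_x$ and $\Delta_y$. Put

$$
D^0=1,\quad D^1=\nabla_y,\quad D^2=\Delta_y,\quad D^3=\nabla_y\Delta_y,\quad D^4=\Delta_y^2 .
$$

These are Cartesian operators with constant coefficients, so the axis plays no special role. If $z$ is a finite combination of the $\omega_n$, then (S2), applied to $z$ and $\Delta z$, gives

$$
\|z\|_{H^s(B)}^2\le C\sum_{m\le s}\|D^mz\|_{L^2(B)}^2\qquad(0\le s\le4).
\tag{5}
$$

The next lemma contains all we need at the wall.

**Lemma 3.** *Let $\psi\in X$ and $0\le m\le3$.*

*(i) Each component $v$ of $\partial_x^jD^m\psi$ satisfies $v_x\,\partial_\nu v=0$ on $W$.*

*(ii) If $\nabla\psi$ is small enough for $N(\psi)$ to be defined, then $\partial_\nu N(\psi)=0$ on $W$.*

*(iii) If $F\in C^\infty(\bar B)$ and $\partial_\nu F=0$, then $\int_BD^mF\cdot D^m\omega_n=\mu_n^m\int_BF\omega_n$, where $\mu_n^0=1$.*

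*Proof.* (i) For even $m$ we have $v\in X$, so $\partial_\nu v=0$ on $W$. Since $\omega_n$ is radial, its whole gradient vanishes on $\partial B$. So for odd $m$ we have $v=0$ on $W$, and hence $v_x=0$ there.

(ii) Put $\ell=(\gamma-1)^{-1}\log c^2$. Then $\nabla\ell=(fe_1-\nabla^2\phi\,\nabla\phi)/c^2$, so

$$
N(\psi)=\Delta\phi+\phi_x\ell_x+\phi_r\ell_r .
$$

On $W$ we have $\phi_r=\phi_{xr}=\partial_r\Delta\phi=0$. Hence $\ell_r=-(\phi_x\phi_{xr}+\phi_r\phi_{rr})/c^2$ vanishes on $W$, and so does $\ell_{xr}$. Every term of $\partial_rN(\psi)$ contains one of these five factors.

(iii) The case $m=0$ is trivial. For every smooth $U$, Green's formula gives $\int\nabla U\cdot\nabla\omega_n=\mu_n\int U\omega_n$. Taking $U=F$ gives $m=1$. Since $\partial_\nu F=0$, it follows that $\int\omega_n\Delta F=-\mu_n\int F\omega_n$, which gives $m=2$. Taking $U=\Delta F$ then gives $m=3$. ∎

For $\theta\in(0,1]$, define

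$$
\langle F,U\rangle=\sum_{j+m\le3}\theta^j\int_\Omega w\;\partial_x^jD^mF\cdot\partial_x^jD^mU .
$$

**Proposition 4.** *There are $\theta,\delta_2>0$, depending only on the background, such that every $\psi\in X$ with $\|\psi\|_4\le\delta_2$ satisfies*

$$
-\langle N(\psi),\psi_x\rangle\ \ge\ \kappa\|\psi\|_4^2-C\|\psi(L_0,\cdot)\|_{H^4(B)}^2 .
\tag{6}
$$

*Proof.* Take $\delta_2\le1$ so small that $\|\psi\|_{C^2}\le\delta_1$. Put $v_{jm}=\partial_x^jD^m\psi$.

*Step 1: differentiating the operator.* Write

$$
N(\psi)=\bar A:\nabla^2\psi+k\psi_x+H:\nabla^2\psi+Q,
$$

where $H=A(x,\nabla\psi)-\bar A$ and $Q=b(x,\nabla\psi)-k\psi_x$. By Taylor's formula, the entries of $H$ are sums of terms $\partial_i\psi\,h(x,\nabla\psi)$, and $Q$ is a sum of terms $\partial_i\psi\,\partial_l\psi\,h(x,\nabla\psi)$, with smooth functions $h$.

We have $\|h(x,\nabla\psi)\|_3\le C$, because each term produced by the chain rule contains at most one derivative of $\psi$ of order above two. Since $H^3$ is an algebra,

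$$
\|H\|_3\le C\|\psi\|_4,\qquad \|Q\|_3\le C\|\psi\|_4^2 .
$$

For $|\alpha|\le3$ we also have

$$
\big\|\partial^\alpha(H:\nabla^2\psi)-H:\nabla^2\partial^\alpha\psi\big\|\le C\|H\|_3\|\psi\|_4 .
$$

Indeed, by (S1), the Leibniz terms with one, two or three derivatives on $H$ are bounded in $L^\infty\cdot L^2$, $L^4\cdot L^4$ and $L^2\cdot L^\infty$, respectively.

Finally, $a$ and $k$ depend only on $x$. So for $j+m\le3$, Leibniz's rule gives

$$
\partial_x^jD^mN(\psi)=\mathcal L_jv_{jm}+\sum_{0\le i<j}\beta_{ij}(x)\,\partial_xv_{im}+R_{jm},\qquad \|R_{jm}\|\le C\|\psi\|_4^2,
\tag{7}
$$

with smooth functions $\beta_{ij}$ determined by $a$ and $k$.

*Step 2: the estimate with $j$ axial derivatives.* For $0\le j\le3$, set

$$
P_j=-\sum_{m\le3-j}\int_\Omega w\,\partial_x^jD^mN(\psi)\cdot\partial_xv_{jm},\qquad E_j=\sum_{m\le3-j}\|\nabla v_{jm}\|^2 .
$$

For $0\le j\le4$, set

$$
T_j=\|\partial_x^j\psi(L_0,\cdot)\|_{H^{4-j}(B)}^2 .
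$$

By Lemma 3(i), Lemma 2 applies to every component of $v_{jm}$. Its entrance terms satisfy

$$
\sum_{m\le3-j}|\nabla_yv_{jm}|_\Gamma^2\le CT_j,\qquad \sum_{m\le3-j}|\partial_xv_{jm}|_\Gamma^2\ge\kappa T_{j+1},
$$

the second by (5). Insert (7) into $P_j$, and use Young's inequality on the last two terms of (7). We obtain constants $\kappa_1,C_1>0$, independent of $\theta$, with

$$
P_j\ \ge\ \kappa_1(E_j+T_{j+1})-C_1\Big(T_j+\sum_{i<j}E_i+\|\psi\|_4^4\Big).
\tag{8}
$$

*Step 3: summation.* Choose $\theta=\min\{1,\kappa_1/(6C_1)\}$. Multiply (8) by $\theta^j$ and sum over $0\le j\le3$. For $1\le j\le3$, the coefficient of $T_j$ is $\theta^{j-1}(\kappa_1-C_1\theta)\ge0$, and that of $T_4$ is positive. The coefficient of $E_i$ is at least $\theta^i(\kappa_1-3C_1\theta)\ge\kappa_1\theta^3/2$. Therefore

$$
-\langle N(\psi),\psi_x\rangle=\sum_{j=0}^3\theta^jP_j\ \ge\ \frac{\kappa_1\theta^3}2\sum_{j=0}^3E_j-C_1T_0-4C_1\|\psi\|_4^4 .
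$$

On the other hand, (5) on each cross-section gives

$$
\|\psi\|_4^2\le C\sum_{j+m\le4}\|\partial_x^jD^m\psi\|^2\le C\Big(\sum_{j=0}^3E_j+\|\psi\|^2\Big).
$$

Integration in $x$ gives $\|\psi\|^2\le C(E_0+T_0)$. Combining these inequalities and decreasing $\delta_2$ to absorb the quartic term proves (6). ∎

## 4. Existence and the sonic surface

### 4.1 Test functions

The following test functions turn the inner product $\langle\cdot,\cdot\rangle$ into ordinary moments.

**Lemma 5.** *For all integers $l,n\ge0$ there is $\chi_{ln}\in X$, vanishing on $\Gamma$, such that*

$$
\langle F,\partial_x\chi_{ln}\rangle=\int_\Omega F\,x^l\omega_n(y)
$$

*for every $F\in C^\infty(\bar\Omega)$ with $\partial_\nu F=0$ on $W$.*

*Proof.* The form

$$
(h,z)_n=\sum_{j+m\le3}\theta^j\mu_n^m\int_Iw\,h^{(j)}z^{(j)}\,dx
$$

is an inner product on $H^3(I)$, equivalent to the usual one. By the Riesz representation theorem there is $z\in H^3(I)$ with $(h,z)_n=\int_Ih\,x^l\,dx$ for all $h\in H^3(I)$. In the sense of distributions,

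$$
\sum_{j+m\le3}(-\theta)^j\mu_n^m\,\big(wz^{(j)}\big)^{(j)}=x^l .
$$

After division by $w=e^{-\lambda x}$, this is a sixth-order ordinary differential equation with constant coefficients and right side $x^le^{\lambda x}$. Hence $z\in C^\infty(\bar I)$.

Put $\chi_{ln}=\omega_n(y)\int_{L_0}^xz$ and $F_n(x)=\int_BF\omega_n\,dy$. Lemma 3(iii), applied to each $\partial_x^jF(x,\cdot)$, gives

$$
\langle F,\partial_x\chi_{ln}\rangle=(F_n,z)_n=\int_IF_n\,x^l\,dx .\qquad∎
$$

### 4.2 Proof of Theorem 1(a) and (b)

If $g=0$, take $\phi=\bar\phi$. Assume now that $\sigma>0$.

*The datum.* Let $\hat g_n=\int_Bg\omega_n$ and $g_K=\sum_{n\le K}\hat g_n\omega_n$. Then $g_K\to g$ in $L^2(B)$. Green's formula and the two boundary conditions on $g$ give $\int_B\omega_n\Delta^2g=\mu_n^2\hat g_n$. By (5) and Bessel's inequality,

$$
\|g_K\|_{H^4(B)}^2\le C\sum_{n\le K}(1+\mu_n^4)\hat g_n^2\le C\sigma^2 .
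$$

We regard $g_K$ as an element of $X$ independent of $x$.

*The finite-dimensional problem.* Let $V_K=\operatorname{span}\{\chi_{ln}:l,n\le K\}$, with the inner product of $H^4(\Omega)$. On the ball $\|\chi\|_4\le R\sigma$ of $V_K$, define $\mathcal P\chi\in V_K$ by

$$
(\mathcal P\chi,\zeta)_{H^4}=-\langle N(g_K+\chi),\zeta_x\rangle\qquad\text{for all }\zeta\in V_K .
$$

Here $R$ is a large constant. We choose $\eta$ after $R$, so small that $\|g_K+\chi\|_4\le(C+R)\sigma\le\delta_2$ on this ball. The map $\mathcal P$ is continuous, since $V_K$ is a finite-dimensional space of smooth functions.

The function $\psi=g_K+\chi$ satisfies $\psi_x=\chi_x$ and $\psi(L_0,\cdot)=g_K$. So on the sphere $\|\chi\|_4=R\sigma$, Proposition 4 gives

$$
(\mathcal P\chi,\chi)_{H^4}\ge\kappa(R-C)^2\sigma^2-C\sigma^2\ge0
$$

once $R$ is large. The choices of $R$ and $\eta$ do not depend on $K$ or $g$.

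By (S3), $\mathcal P$ has a zero $\chi$. Put $\psi_K=g_K+\chi$. Lemmas 3(ii) and 5 give

$$
\|\psi_K\|_4\le C\sigma,\qquad \int_\Omega N(\psi_K)\,x^l\omega_n=0\quad(l,n\le K).
\tag{9}
$$

*The limit.* By (S1), a subsequence of $\psi_K$ converges weakly in $H^4(\Omega)$ and strongly in $C^2(\bar\Omega)$. The limit $\psi$ is axisymmetric and satisfies $\|\psi\|_4\le C\sigma$, $\psi=g$ on $\Gamma$, and $\partial_\nu\psi=0$ on $W$.

Along this subsequence, $N(\psi_K)\to N(\psi)$ uniformly. By (9), the continuous axisymmetric function $N(\psi)$ is orthogonal to every $x^l\omega_n$. These functions span a dense subspace of the axisymmetric functions in $L^2(\Omega)$, so $N(\psi)=0$. Since $\bar\phi(L_0)=0$, the function $\phi=\bar\phi+\psi$ proves (a).

Decrease $\eta$ so that $\|\psi\|_{C^2}\le\delta$. Then Section 2.4 gives (b). ∎

### 4.3 Proof of Theorem 1(c)

Let $\Sigma=|\nabla\phi|^2-c^2$. Its background value $\bar\Sigma=\bar u^2-c_*^{\gamma+1}\bar u^{1-\gamma}$ satisfies $\bar\Sigma(0)=0$ and $\bar\Sigma'\ge\kappa$ on $\bar I$. By (a) and (S1), $\|\Sigma-\bar\Sigma\|_{C^1(\bar\Omega)}\le C\sigma$. For small $\eta$ it follows that $\Sigma_x\ge\kappa/2$ and $\Sigma(L_0,y)<0<\Sigma(L_1,y)$.

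Thus $\Sigma(\cdot,y)$ has exactly one zero $\xi(y)$, where it passes from negative to positive. The function $\xi$ is radial, and it belongs to $C^1(\bar B)$ by the implicit function theorem. Finally,

$$
\kappa|\xi|\le|\bar\Sigma(\xi)|\le C\sigma,\qquad |\nabla\xi|=\frac{|\nabla_y\Sigma|}{\Sigma_x}\le C\sigma .\qquad∎
$$

## 5. Deduction of Theorem A

It remains to translate between cylindrical and Cartesian notation.

*The norms.* Let $U(x,y)=F(x,|y|)$, so that $\partial_{y_2}U=y_2\,\tau F$. On the half-plane $y_2=0$, $y_1=r>0$, the derivatives $\partial_{y_2}^iU$ for $i=0,1,2,3,4$ equal

$$
F,\quad 0,\quad \tau F,\quad 0,\quad 3\tau^2F .
$$

On this half-plane, $\partial_x$ and $\partial_{y_1}$ act as $\partial_x$ and $\partial_r$. The tensor norms $|\nabla^lU|$ are invariant under rotation about the axis. So for $s\le4$ and $r>0$, the quantities

$$
\sum_{l\le s}|\nabla^lU|^2\qquad\text{and}\qquad\sum_{|\alpha|+2i\le s}|\partial_{x,r}^\alpha\tau^iF|^2
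$$

are comparable, with absolute constants. This holds pointwise for smooth $F$, and almost everywhere for $F\in H^s_{\rm loc}$ by mollification.

Almost every line parallel to a coordinate axis misses $\{r=0\}$. By the characterization of Sobolev functions through absolute continuity on lines, that set is removable for $H^s$. Hence $H^s_r$ is the axisymmetric subspace of $H^s(\Omega)$, with an equivalent norm. Likewise, $H^s_r(0,1)$ is the radial subspace of $H^s(B)$.

*The datum.* Let $g_*(y)=\int_0^{|y|}h_1$. By the hypotheses on $h_1$, both

$$
\nabla g_*=y\,\frac{h_1}{r}\qquad\text{and}\qquad\Delta g_*=h_1'+\frac{h_1}r
$$

belong to $H^2(B)$. Moreover, $g_*$ is constant near $\partial B$. Interior regularity for the Laplacian [2, §6.3] gives $g_*\in H^4(B)$, and $\partial_\nu g_*=\partial_\nu\Delta g_*=0$ on $\partial B$. So Theorem 1 applies to $g=\epsilon g_*$ for small $\epsilon$.

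*The conclusions.* For an axisymmetric $\phi\in C^2(\bar\Omega)$, the condition $\phi_r(x,0)=0$ is automatic, and the other boundary conditions of Theorem A are equivalent to (3). Parts (a) and (c) of Theorem 1 give the solution, the sonic front and both estimates. For small $\epsilon$, every solution with $\|\phi-\bar\phi\|_{H^4_r}\le C_0\epsilon$ lies in the ball of part (b), which gives uniqueness. This proves Theorem A. ∎
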